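\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools,framed}
\usepackage[colorlinks,linkcolor=blue,citecolor=brown,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\bits}{\{0,1\}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\Hyb}{\mathbf{H}}

\title{A Short Proof that Weak PRFs in $\mathrm{NC}^1$ Give PRFs in $\mathrm{NC}^1$\\
(Or: How to Avoid Tapering)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of a recent theorem of Ding, Jain, and Komargodski: if
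$d(\lambda)/\log\lambda$ is non-decreasing, then weak pseudorandom functions, or
even synthesizers, of depth $d(\lambda)$ yield pseudorandom functions (PRFs) of
depth $O(d(\lambda))$. This theorem underlies their $\NC^1$ PRFs from LWE, LPN,
and CDH. Our transformation is explicit and black-box, assumes only polynomial
security, and has depth $d(\lambda)+O(\log\lambda)$.

The construction XORs ordinary GGM trees of heights $c=1,2,\dots,\log\lambda$,
running the tree of height $c$ at security parameter $\lambda^{1/c}$. Its analysis
consists of one hybrid argument and a birthday bound. It needs no tapering, no
key-uniformity, and no amplification.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

A pseudorandom function (PRF)~\cite{GGM86} is a keyed function that efficient
adversaries cannot tell apart from a random function by querying it at points of
their choice. A \emph{weak} PRF (WPRF) has to look random only at uniformly
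sampled points. Shallow WPRFs have proved easier to find than shallow PRFs, which
raises the question of how much depth it costs to pass from the first notion to
the second.

\paragraph{The depth of the classical constructions.}
The GGM tree~\cite{GGM86} and the synthesizer tree of Naor and
Reingold~\cite{NR99} both compose a superconstant number of calls to the
underlying primitive. Applied to a primitive in $\NC^1$ at the full security
parameter, they give superlogarithmic depth. For a long time, PRFs in $\NC^1$ came
instead from direct constructions under particular assumptions, such
as~\cite{NR04,BPR12}.

\paragraph{The tapering tree.}
Ding, Jain, and Komargodski~\cite{DJK26} (henceforth DJK) recently showed that the
passage costs only a constant factor in depth. In their GGM tree, each level has a
key length equal to the square root of the previous one, so the depths of the
levels form a geometric series. The lowest levels then have keys too short to be
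secure. To carry randomness through those levels, DJK first make the WPRF
\emph{key-uniform}. They then show that an idealized tree is \emph{almost-random},
amplify this property by XORing $\lambda$ trees, and obtain adaptive security from
a lemma of Berman, Haitner, Komargodski, and Naor~\cite{BHKN19}. To our knowledge,
this is the only previous proof of the theorem.

\subsection{Our Contributions}

\paragraph{Overview.}
We reprove the DJK theorem using a different construction.

\begin{theorem}[Informal; see Corollary~\ref{cor:result}]
\label{thm:intro}
Suppose that $d(\lambda)/\log\lambda$ is positive and non-decreasing. Any WPRF or
synthesizer of depth $d(\lambda)$ can be turned into a PRF of depth
$d(\lambda)+O(\log\lambda)=O(d(\lambda))$. Hence $\NC^1$ contains a PRF whenever it
contains a WPRF or a synthesizer.
\end{theorem}

As in~\cite{DJK26}, the construction is explicit, uses the primitive as a black
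box, and does not depend on the adversary. Polynomial security of the primitive
gives polynomial security against adaptive queries. The input and output lengths
of the PRF can be any polynomials.

\paragraph{What becomes simpler.}
We shrink the security parameter from one tree to the next, and keep it fixed
inside each tree. This removes the following parts of the earlier proof.
\begin{enumerate}
\item \textbf{Tapering and key-uniformity.} The proof examines a single tree, all
of whose levels are secure. Insecure components are just independent summands, so
we need no property of them and no second stage of the argument.
\item \textbf{Query tracking.} The tree that we examine has polynomial size. A
whole level of it is one synthesizer challenge, and the reduction keeps no record
of the adversary's queries.
\item \textbf{Almost-randomness and amplification.} We bound the advantage by
every inverse polynomial in turn. For this the birthday bound suffices, and we
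need neither repetition nor the lemma of~\cite{BHKN19}.
\end{enumerate}
The proof occupies Sections~\ref{sec:prelim} and~\ref{sec:construction} and relies
on no outside result. Appendix~\ref{app:concrete}, which Theorem~\ref{thm:intro}
does not need, shows that repetition also recovers a concrete bound of the same
form as DJK's.

\paragraph{Corollaries.}
DJK obtain PRFs in $\NC^1$ by applying their theorem to a WPRF from
LWE~\cite{DJK26}, a WPRF from LPN~\cite{DJK25}, and a synthesizer from
CDH~\cite{NR99}. Theorem~\ref{thm:intro} can be substituted in each application.
Those three base constructions are separate results, and we do not reprove them.

\subsection{More Related Work}

The components of our construction are all known. Our contribution is to notice
that they already give Theorem~\ref{thm:intro} once each summand has its own
security parameter.

\paragraph{Trees from weak primitives.}
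Each summand is a GGM tree~\cite{GGM86} whose edges are labeled by stored random
inputs. Such trees appear in the cascade constructions of Maurer and
Tessaro~\cite{MT08} and in~\cite{DJK26}. From DJK we take the use of about
$\lambda$ children per node, the parallel selection of all edge labels on a path,
and the observation that synthesizers suffice. We also take their insight that
depth can be saved by including components too small to be secure, with the proof
choosing a constant height according to the adversary.

\paragraph{Hashing and summing.}
Hashing the input into a smaller domain is Levin's trick~\cite{Lev87}. The closest
precedent for our outer sum is due to Berman and Haitner~\cite{BH15}. To make a
polynomially secure non-adaptive PRF adaptively secure, they XOR $\omega(1)$ copies
whose inputs are hashed into polynomial-size sets of increasing degree. The
on-the-fly adaptation of D\"ottling and Schr\"oder~\cite{DS15} similarly combines
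bounded-query PRFs for increasing query bounds.

\paragraph{Scaling down the security parameter.}
Running a primitive at parameter $\lambda^{\delta}$, for a constant $\delta>0$, is
a standard way of lowering its cost. It is used, for example, in the linear-size
PRFs of~\cite{IKOS08,FLY22}.

\section{Technical Overview}

Consider a WPRF $S$ of depth $O(\log n)$ at security parameter $n$.

\paragraph{Constant height is free.}
Take a GGM tree of height $c$ with about $\lambda$ children per node. The child of
a node with label $y$ along an edge with label $r$ is labeled $S(y,r)$. The edge
labels on a path can be looked up simultaneously, after which evaluation makes $c$
successive calls to $S$. Run these calls at parameter $n=\lambda^{1/c}$. The depth
is then
\[
O(\log\lambda)+c\cdot O(\log\lambda^{1/c})=O(\log\lambda),
\]
with a hidden constant that does not depend on $c$. If $c$ is constant, then $n$ is
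polynomially related to $\lambda$, and the leaves form a pseudorandom table with
about $\lambda^c$ entries. Hashing the input to a leaf gives a function that a
$q$-query adversary distinguishes from random with advantage at most about
$q^2/\lambda^c$, plus a negligible term.

\paragraph{Use every height at once.}
No constant $c$ makes this bound negligible. On the other hand, polynomial security
does not cover the parameter $\lambda^{1/c}$ for a prescribed growing $c$. We
therefore XOR independent trees of all heights $c\le\log\lambda$. The trees are
evaluated in parallel, so the depth stays logarithmic. The sum is as secure as each
of its summands, since a reduction can simulate all the others. Thus
\[
\boxed{\;\text{advantage}\;\le\;O(q^2/\lambda^c)+\mathsf{negl}_c(\lambda)
\qquad\text{for every constant } c,\;}
\]
and an advantage that satisfies all these bounds is negligible.

\section{Preliminaries}
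\label{sec:prelim}

\paragraph{Notation and circuit model.}
Logarithms are in base $2$, and $[n]=\{1,\dots,n\}$. As in~\cite{DJK26}, circuits
have bounded fan-in and adversaries are circuits, possibly with oracle gates. We
let adversaries toss coins, which does not help them because the best coins can be
hardwired. We write $X\approx_{t,\epsilon}Y$ if circuits of size $t$ distinguish
$X$ from $Y$ with advantage at most $\epsilon$.

\subsection{Pseudorandom Functions}

An \emph{ensemble} $S=\{S_n\}$ consists of functions $S_n(k,a)$ of a key $k$ and an
input $a$, computed by circuits of size polynomial in $n$. Keys, inputs, and
outputs are bit strings of polynomially bounded lengths. The ensemble has
\emph{depth $d$} if the circuit for $S_n$ has depth at most $d(n)$.

\begin{definition}[Notions of Pseudorandomness~\cite{GGM86,NR99}]
Let the keys $k,k_i$, the inputs $a_j$, and the outputs $u_j,u_{i,j}$ be
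independent and uniform. We say that $S_n$ is:
\begin{itemize}
\item \emph{$(Q,t,\epsilon)$-weak pseudorandom} if
$(a_j,S_n(k,a_j))_{j\in[Q]}\approx_{t,\epsilon}(a_j,u_j)_{j\in[Q]}$;
\item a \emph{$(P,Q,t,\epsilon)$-synthesizer} if
$(S_n(k_i,a_j))_{i\in[P],j\in[Q]}\approx_{t,\epsilon}(u_{i,j})_{i\in[P],j\in[Q]}$;
\item \emph{$(q,t,\epsilon)$-strong pseudorandom} if size-$t$ adversaries making at
most $q$ adaptive queries distinguish $S_n(k,\cdot)$ from a uniformly random
function with advantage at most $\epsilon$.
\end{itemize}
The ensemble is a \emph{WPRF}, a \emph{synthesizer}, or a \emph{PRF}, respectively,
if for all polynomial choices of $P,Q,q,t$ the condition holds with some negligible
$\epsilon(n)$.
\end{definition}

Each condition is preserved if we decrease $P,Q,q,t$ or discard output bits.

\begin{lemma}[WPRFs Are Synthesizers~\cite{NR99}]
\label{lem:wprf}
If $S_n$ has circuit size $s$ and is $(Q,t,\epsilon)$-weak pseudorandom, then it is
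a $(P,Q,t-PQs,P\epsilon)$-synthesizer for every $P$.
\end{lemma}

\begin{proof}
Replace the rows of the matrix $(S_n(k_i,a_j))_{i,j}$ by uniform rows, one at a
time. For step $i$, given a challenge $(a_j,z_j)_{j\in[Q]}$, take $(z_j)_j$ as row
$i$, sample the earlier rows uniformly, and compute the later rows from the $a_j$
with fresh keys. This takes at most $PQs$ gates, so each step changes the
acceptance probability by at most $\epsilon$.
\end{proof}

\subsection{Hashing into a Random Table}

The next lemma is the information-theoretic core of Levin's trick~\cite{Lev87}. We
prove it by the usual comparison of transcript probabilities~\cite{Pat08}.

\begin{lemma}[Birthday Bound]
\label{lem:birthday}
Fix any $g\colon\bits^w\to\bits^w$. Let $R\colon\bits^b\to\bits^w$ be a uniformly
random function and let $M\in\mathbb F_2^{b\times w}$ be an independent uniform
matrix. An adversary of any size making at most $q$ adaptive queries distinguishes
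$f(x)=R(Mx)\oplus g(x)$ from a uniformly random function with advantage at most
$\delta=q^2/2^b$.
\end{lemma}

\begin{proof}
We may assume that $q\le 2^w$ and that the adversary is deterministic and makes
exactly $q$ distinct queries. A sequence of answers $z_1,\dots,z_q$ then determines
the queries $x_1,\dots,x_q$ and the adversary's decision. The sequence occurs
exactly when the oracle maps each $x_i$ to $z_i$, which for a uniformly random
function has probability $2^{-wq}$.

For $i\ne j$, the vector $M(x_i\oplus x_j)$ is uniform. So
$Mx_1,\dots,Mx_q$ are distinct with probability at least $1-\delta$. For every such
$M$, the values $f(x_i)$ are independent and uniform. Therefore
\begin{equation}
\label{eq:transcript}
\Pr[f(x_i)=z_i\text{ for all }i]\;\ge\;(1-\delta)\,2^{-wq}.
\end{equation}
Summing over accepting sequences shows that switching from the random function to
$f$ lowers the probability of acceptance by at most $\delta$. The same holds for
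rejection.
\end{proof}

\section{Sum-of-GGM: A Generic Construction}
\label{sec:construction}

Let $S$ be a synthesizer. We keep only its first output bit. Fix a polynomial
$w=w(\lambda)\ge\lambda$ that bounds the key and input lengths of $S_n$ for all
$n\le\lambda$. We apply these $S_n$ to $w$-bit keys and inputs by ignoring the
surplus bits, which affects neither depth nor security. Below, $\poly(\lambda)$
stands for a polynomial that depends only on $S$ and $w$.

\begin{construction}[PRFs from Synthesizers]
\label{con:main}
For $\lambda\ge2$, set
\[
\ell=\lfloor\log\lambda\rfloor,\qquad \Delta=2^{\ell},\qquad
n_c=\lfloor\lambda^{1/c}\rfloor\quad\text{for }c\in[\ell].
\]
Then $\lambda/2<\Delta\le\lambda$ and $2\le n_c\le\lambda$. We identify $[\Delta]$
with $\bits^\ell$.

\medskip\noindent\textbf{Building block.}
For $y\in\bits^w$ and a list $r=(r[1],\dots,r[w])$ of $w$-bit strings, let
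\[
G_n(y,r)=\bigl(S_n(y,r[1]),\dots,S_n(y,r[w])\bigr)\in\bits^w .
\]

\noindent\textbf{Function key.}
For each $c\in[\ell]$, sample independently and uniformly:
\begin{itemize}
\item a root label $y^{c}_{\varnothing}\in\bits^w$;
\item a list $r^{c}_{i,j}\in(\bits^w)^w$ for each level $i\in[c]$ and each
$j\in[\Delta]$;
\item a matrix $M_c\in\mathbb F_2^{c\ell\times w}$, viewed as a map
$\bits^w\to[\Delta]^c$.
\end{itemize}

\noindent\textbf{Function evaluation.}
Level $i$ of tree $c$ has node set $[\Delta]^i$. Its labels are defined from those
of level $i-1$ by
\begin{equation}
\label{eq:tree}
y^{c}_{(v,j)}=G_{n_c}\bigl(y^{c}_{v},\,r^{c}_{i,j}\bigr)
\qquad\text{for } i\in[c],\ v\in[\Delta]^{i-1},\ j\in[\Delta].
\end{equation}
On input $x\in\bits^w$, compute the label of the leaf $M_cx$ in each tree $c$ by
following the path from the root, and output
\[
F_\lambda(x)=\bigoplus_{c=1}^{\ell}y^{c}_{M_cx}\in\bits^w .
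\]
\end{construction}

\begin{lemma}[Depth]
\label{lem:depth}
The ensemble $F$ has polynomial size. If $S$ has depth $d$ and $d(n)/\log n$ is
non-decreasing for $n\ge2$, then $F$ has depth $d(\lambda)+O(\log\lambda)$.
\end{lemma}

\begin{proof}
For all $c$ in parallel, compute $u=M_cx$ and then select the lists
$r^c_{1,u_1},\dots,r^c_{c,u_c}$ from the key, also in parallel. This takes depth
$O(\log w+\log\Delta)=O(\log\lambda)$. Tree $c$ now makes $c$ successive calls to
$G_{n_c}$, each consisting of $w$ parallel calls to $S_{n_c}$. These calls have
total depth at most
\[
c\cdot d(n_c)\;\le\;c\cdot\frac{\log n_c}{\log\lambda}\cdot d(\lambda)
\;\le\;d(\lambda).
\]
The final XOR adds depth $O(\log\ell)$. The key has $O(\ell^2\Delta w^2)$ bits and
there are at most $\ell^2w$ calls to $S$, so the size is polynomial.
\end{proof}

\begin{theorem}[Main theorem]
\label{thm:main}
Let $c\in[\ell]$ and $q\ge1$. If $S_{n_c}$ is a
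$(\Delta^{c-1},\Delta w,t,\epsilon)$-synthesizer, then $F_\lambda$ is
\[
\bigl(q,\;t-q\Delta^c\,\poly(\lambda),\;c\epsilon+q^2/\Delta^c\bigr)
\text{-strong pseudorandom.}
\]
\end{theorem}

\begin{corollary}
\label{cor:prf}
If $S$ is a synthesizer, then $F$ is a PRF.
\end{corollary}

\begin{proof}
Fix polynomials $q$ and $t$. Let $\alpha(\lambda)$ be the best advantage against
$F_\lambda$ of a size-$t$ adversary making at most $q$ queries.

Let $c$ be any constant and let $\lambda\ge2^c$, so that $c\in[\ell]$. Since
$\lambda<(n_c+1)^c\le n_c^{2c}$, every polynomial in $\lambda$ is bounded by a
polynomial in $n_c$, and every negligible function of $n_c$ is negligible in
$\lambda$. Hence $S_{n_c}$ is a
$(\Delta^{c-1},\Delta w,t+q\Delta^c\poly(\lambda),\nu_c(\lambda))$-synthesizer for
some negligible $\nu_c$. By Theorem~\ref{thm:main},
\[
\alpha(\lambda)\;\le\;c\,\nu_c(\lambda)+q(\lambda)^2(2/\lambda)^c .
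\]
The left side does not depend on $c$. Choose an integer $a$ with
$q(\lambda)\le\lambda^a$ for all $\lambda\ge2$. For any positive integer $e$,
taking $c=2a+e$ gives $\alpha(\lambda)=O(\lambda^{-e})$. Thus $\alpha$ is
negligible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ be an adversary with the stated size and query bounds. For $0\le i\le c$,
define the following hybrid.
\begin{itemize}
\item Hybrid $\Hyb_i$: the oracle of $A$ is computed like $F_\lambda$, except that
the labels on level $i$ of tree $c$ are independent and uniform. Levels
$i+1,\dots,c$ are derived from them by~\eqref{eq:tree}.
\end{itemize}
The root label is already uniform, so $\Hyb_0$ is the real game.

\medskip\noindent\emph{From $\Hyb_{i-1}$ to $\Hyb_i$.}
Arrange the bits of the level-$i$ labels of tree $c$ in a matrix with rows
$v\in[\Delta]^{i-1}$ and columns $(j,s)\in[\Delta]\times[w]$, where the entry is bit
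$s$ of $y^c_{(v,j)}$. In $\Hyb_i$ this matrix is uniform. In $\Hyb_{i-1}$ its
entries are
\[
S_{n_c}\bigl(y^c_v,\;r^c_{i,j}[s]\bigr),
\]
where the keys $y^c_v$ and the inputs $r^c_{i,j}[s]$ are independent, uniform, and
used nowhere else. These are the two distributions in the definition of a
synthesizer, with $\Delta^{i-1}\le\Delta^{c-1}$ rows and $\Delta w$ columns.

Given the matrix, a distinguisher samples $M_c$, the lists for levels
$i+1,\dots,c$ of tree $c$, and the keys of all other trees, and runs $A$. On a
query $x$, it reads from the matrix the label of the level-$i$ ancestor of $M_cx$,
descends to that leaf by~\eqref{eq:tree}, and XORs in the outputs of the other
trees. This simulates $\Hyb_{i-1}$ or $\Hyb_i$ exactly, at a cost of
$\Delta^c\poly(\lambda)$ gates per query. The distinguisher has size at most $t$,
so the acceptance probabilities of $A$ in the two hybrids differ by at most
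$\epsilon$.

\medskip\noindent\emph{From $\Hyb_c$ to a random function.}
In $\Hyb_c$ the oracle is $x\mapsto R(M_cx)\oplus g(x)$. Here $R$ is the uniformly
random table of leaf labels of tree $c$, and $g$ is the XOR of the other trees,
which is independent of $R$ and $M_c$. Condition on $g$ and apply
Lemma~\ref{lem:birthday} with $2^b=\Delta^c$. The advantage in this step is at most
$q^2/\Delta^c$.

\medskip
Adding the bounds for the $c+1$ steps proves the theorem.
\end{proof}

\begin{corollary}[Main result]
\label{cor:result}
Let $d(\lambda)/\log\lambda$ be positive and non-decreasing for
$\lambda\ge2$.\footnote{If this holds only from some constant $n_0$ on, omit the
trees with $n_c<n_0$. Every fixed $c$ is still present for large $\lambda$, so the
proofs are unaffected.} If a WPRF or a synthesizer of depth $d(\lambda)$ exists,
then so does a PRF of depth $d(\lambda)+O(\log\lambda)=O(d(\lambda))$, with any
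prescribed polynomial input and output lengths. In particular, a WPRF or a
synthesizer in $\NC^1$ yields a PRF in $\NC^1$.
\end{corollary}

\begin{proof}
A WPRF is a synthesizer by Lemma~\ref{lem:wprf}. Apply Construction~\ref{con:main}
with $w$ at least the prescribed lengths, padding inputs with zeros and truncating
outputs. Corollary~\ref{cor:prf} gives security and Lemma~\ref{lem:depth} gives the
depth, where $\log\lambda=O(d(\lambda))$ because $d(\lambda)/\log\lambda\ge d(2)>0$.
For $\NC^1$, take $d(\lambda)=C\log\lambda$ with $C$ a large enough constant.
\end{proof}

\section*{AI Disclosure}
This manuscript, including its proofs, was written by an AI system.

\appendix

\section{Concrete Security}
\label{app:concrete}

DJK also state a concrete bound for their construction. Against $q$ queries, it
loses $q^2\poly(\lambda)$ in circuit size and gives advantage
$2^{-\lambda}+q\lambda\sum_i\epsilon_i$, where $\epsilon_i$ is the WPRF advantage at
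level $i$ and $i$ ranges over about $2\log_\lambda q$ levels. A bound of this form
holds for our construction if we too XOR independent copies. The last step of the
proof follows the approach to bounded-query PRFs in~\cite{DS15}.

\begin{proposition}
Let $q,m\ge1$, let $c$ be the least integer with $\Delta^c\ge2q$, and assume
$c\le\ell$. If $S_{n_c}$ is $(\Delta w,t,\epsilon)$-weak pseudorandom, then the XOR
of $m$ independently keyed copies of $F_\lambda$ is
\[
\bigl(q,\;t-q^2m\,\poly(\lambda),\;q2^{-m}+2qmc\,\epsilon\bigr)
\text{-strong pseudorandom.}
\]
\end{proposition}

\begin{proof}
Since $\Delta^{c-1}<2q$, Lemma~\ref{lem:wprf} shows that $S_{n_c}$ is a
$(\Delta^{c-1},\Delta w,t-q\,\poly(\lambda),2q\epsilon)$-synthesizer. Apply the $c$
hybrid steps from the proof of Theorem~\ref{thm:main} to each copy in turn. A query
now costs $m\Delta^c\poly(\lambda)$ gates, where $\Delta^c<2q\lambda$, and the $mc$
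steps contribute advantage at most $2qmc\,\epsilon$. The final oracle is
\[
f(x)=g(x)\oplus\bigoplus_{j=1}^m R_j\bigl(M^{(j)}x\bigr),
\]
where the tables $R_j$ and matrices $M^{(j)}$ are uniform, and are independent of
each other and of $g$.

Fix $g$ and distinct inputs $x_1,\dots,x_q$. Call $x_i$ \emph{isolated in copy $j$}
if $M^{(j)}x_i\ne M^{(j)}x_{i'}$ for all $i'\ne i$. This fails with probability at
most $q/\Delta^c\le1/2$, independently for each $j$. So, except with probability
$q2^{-m}$, every $x_i$ is isolated in some copy. In that case each $f(x_i)$ contains
a table entry that occurs in no other $f(x_{i'})$, and the $q$ values are
independent and uniform. Thus~\eqref{eq:transcript} holds with $\delta=q2^{-m}$,
and we conclude as in Lemma~\ref{lem:birthday}.
\end{proof}

The assumption $c\le\ell$ implies $q\le2^{\ell^2-1}\le2^\lambda$. Taking
$m=2\lambda$ therefore gives advantage at most $2^{-\lambda}+4q\lambda c\,\epsilon$,
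still in depth $d(\lambda)+O(\log\lambda)$. If $q=\lambda^a$ for a fixed integer
$a\ge1$ and $\lambda$ is large, this uses the WPRF only at parameter
$\lfloor\lambda^{1/(a+1)}\rfloor$. The tapering proof uses it at parameters down to
about $\lambda^{2^{1-2a}}$.

\end{document}
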